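\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Gb}{\overline{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\drc}{\dim_{\mathrm{Rok}}^{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\scd}{scd}

\begin{document}
\title{Values of Rokhlin Dimension: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaidyanathan recently proved that, for an action of a non-trivial, finitely generated, residually finite group, the Rokhlin dimension with commuting towers is either infinite or at most the strict cohomological dimension of the profinite completion. We give a short proof, in which equivariant obstruction theory and classifying spaces are replaced by one explicit identity and the Hurewicz theorem for a wedge of spheres. Finite generation is not needed.
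\end{abstract}

\maketitle
\parindent 0pt
\parskip 6pt

\section{Introduction}

Rokhlin dimension goes back to Hirshberg, Winter and Zacharias \cite{hwz}, and was extended to actions of residually finite groups by Szab\'o, Wu and Zacharias \cite{swz}. It measures how many towers of positive elements, permuted by the group, are needed to form an approximately central partition of unity. We are concerned with the variant $\drc$, in which the towers must commute. For finite groups, Hirshberg and Phillips \cite{hp26} showed that it takes arbitrarily large finite values, even on simple AF algebras. Vaidyanathan \cite{vai} discovered that many infinite groups behave quite differently.

\begin{mainthm}\label{thm_main}
Suppose that $G\neq\{e\}$ is a countable, residually finite group whose profinite completion has finite strict cohomological dimension $s$. If $\alpha$ is an action of $G$ on a C*-algebra, then either $\drc(\alpha)\leq s$ or $\drc(\alpha)=+\infty$. When $G=\Z$, this gives $\drc(\alpha)\in\{0,1,2,+\infty\}$.
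\end{mainthm}

For finitely generated $G$, this is \cite[Theorem 1]{vai}. Following that paper, we deduce it from the existence of $G$-maps
\[
  E_{n+2}(G/K)\to E_{n+1}(G/H), \qquad n\geq s,
\]
where $E_m$ denotes the $m$-fold join, $H$ is a given subgroup of finite index, and $K$ is a suitable smaller one. In \cite{vai}, these maps come from equivariant obstruction theory. The primary obstruction is lifted to Milnor's infinite join, and the equivariant cohomology of that space is identified with group cohomology. Both steps are shown to be compatible with inflation, and the obstruction is then killed in an inductive limit.

Our argument needs none of these steps. We work one dimension lower, where there is already a $G$-map at hand, namely the projection $p:E_{n+1}(G/K)\to E_{n+1}(G/H)$. Multiplying out a single tensor product shows that, for suitable $K$, the map $p_{\ast}$ on top homology extends equivariantly from cycles to all $n$-chains. We subtract this extension from $p$ to obtain a null-homotopic $G$-map. The translates of a null-homotopy then fit together to give the map we want.

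The ingredients have a history. The link between commuting towers and joins comes from \cite{hp15} (see also \cite{mv}). The passage from a null-homotopy to a map on the next join is well known; see, for instance, Chirvasitu and D\k{a}browski \cite[Proposition 1.1]{cd}. For cyclic groups acting on odd spheres, they combine it with Hopf's classical device of changing the degree of a map on small balls \cite[Corollary 1.3]{cd}, and we use the same device. They also obtain the displayed maps for $G=\Z$ by obstruction theory \cite[Theorem 1.6]{cd}, sharpening earlier work cited there. Finally, our tensor product is a cup power of the cocycle of Berstein \cite{ber} and Schwarz \cite{sch}. It is known to represent the primary obstruction, but we do not need this fact. Our use of it in Lemma \ref{lem_extension} is closer to the splitting argument of Dranishnikov and Rudyak \cite[Theorem 3.4]{dr}.

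\subsection{Notational Conventions}
All maps between spaces are continuous, and a $G$-map is an equivariant one. Null-homotopies are not required to be equivariant. Homology has integer coefficients, and $f_{\#}$ is the map on cellular chains induced by a cellular map $f$. We write $\Gb:=\varprojlim G/K$ for the profinite completion of $G$, where $K$ runs over the normal subgroups of finite index.

\section{Preliminaries}

\subsection{The Topological Join}

For a non-empty finite set $S$, we realize the join $E_{n+1}(S)$ of $n+1$ copies of $S$ as the space of real arrays $(x_{i,v})_{0\leq i\leq n,\,v\in S}$ such that
\begin{equation}\label{eq_relations}
  x_{i,v}\geq 0, \qquad x_{i,v}x_{i,w}=0 \ \text{ for } v\neq w, \qquad \sum_{i,v}x_{i,v}=1.
\end{equation}
This is an $n$-dimensional simplicial complex. Its vertices are the pairs $(i,v)$, and a set of vertices spans a simplex when their first entries are distinct. We orient each simplex by the order of these entries. If $G$ acts on $S$, then it acts on $E_{n+1}(S)$ by $g\cdot(i,v):=(i,gv)$, preserving orientations.

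The $n$-simplices correspond to tuples $(v_0,\ldots,v_n)$, so the top chain group is
\[
  C_n(E_{n+1}(S))=\Z[S^{n+1}]=\Z[S]^{\otimes(n+1)}.
\]
Let $n\geq 1$, and let $\partial_i:\Z[S^{n+1}]\to\Z[S^n]$ delete the entry $v_i$. Every $(n-1)$-simplex misses exactly one copy of $S$, so $C_{n-1}=\bigoplus_{i=0}^n\Z[S^n]$, and the boundary map has components $(-1)^i\partial_i$. Hence,
\begin{equation}\label{eq_cycles}
  H_n(E_{n+1}(S))=\bigcap_{i=0}^n\ker\partial_i\ \subset\ C_n(E_{n+1}(S)).
\end{equation}

The one theorem we need from homotopy theory is that of Hurewicz \cite[Theorem 4.32]{hat}: if $n\geq 2$ and $Y$ is $(n-1)$-connected, then the natural map $\pi_n(Y,y)\to H_n(Y)$ is bijective for each $y\in Y$.

\begin{lemma}\label{lem_hurewicz}
Let $n\geq 2$, and let $X=E_{n+1}(S)$ and $Y=E_{n+1}(T)$ for non-empty finite sets $S$ and $T$.
\begin{enumerate}
  \item Each class in $H_n(Y)$ is represented by a map $S^n\to Y$, whose value at the base point may be prescribed.
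  \item A map $X\to Y$ that induces zero on $H_n$ is null-homotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $E_{m+1}(S)$ consists of $|S|$ cones with common base $E_m(S)$. Collapsing one cone is a homotopy equivalence onto a wedge of suspensions of $E_m(S)$. By induction, $X$ and $Y$ are homotopy equivalent to finite wedges of $n$-spheres, so the Hurewicz theorem applies to $Y$. Surjectivity gives (1). Injectivity, applied to each sphere in the wedge for $X$, gives (2).
\end{proof}

\subsection{Rokhlin Dimension}

Let $\alpha$ be an action of $G$ on a C*-algebra $A$, and put $A_{\infty}:=\ell^{\infty}(\N,A)/c_0(\N,A)$. For a separable, $\alpha$-invariant C*-subalgebra $D\subset A$, the quotient
\[
  F(D,A):=(A_{\infty}\cap D')/\{x\in A_{\infty}: xD=Dx=0\}
\]
is a unital C*-algebra with an induced action of $G$. Nothing else about it will matter.

\begin{defn}[\cite{swz}]
For a subgroup $H<G$ of finite index, $\drc(\alpha,H)$ is the infimum of the integers $d\geq 0$ with the following property: for every $D$ as above, there are equivariant, completely positive, contractive, order zero maps $\varphi_0,\ldots,\varphi_d:C(G/H)\to F(D,A)$ with commuting ranges and $\sum_i\varphi_i(1)=1$. One then sets $\drc(\alpha):=\sup_H\drc(\alpha,H)$.
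\end{defn}

Such maps are determined by the images $x_{i,v}:=\varphi_i(1_{\{v\}})$ of the minimal projections, and we may always append zero maps. Thus $\drc(\alpha,H)\leq d$ exactly when each $F(D,A)$ contains commuting elements $x_{i,v}$, for $0\leq i\leq d$ and $v\in G/H$, that satisfy \eqref{eq_relations} and $g\cdot x_{i,v}=x_{i,gv}$.

\begin{lemma}\label{lem_transfer}
Let $H,K<G$ have finite index, and let $\Phi:E_{d+1}(G/K)\to E_{n+1}(G/H)$ be a $G$-map. If $\drc(\alpha,K)\leq d$, then $\drc(\alpha,H)\leq n$.
\end{lemma}
\begin{proof}
Given $D$, choose elements $x_{i,v}\in F(D,A)$ witnessing $\drc(\alpha,K)\leq d$. By \eqref{eq_relations}, their joint spectrum lies in $E_{d+1}(G/K)$. Functional calculus gives a unital $\ast$-homomorphism $\pi:C(E_{d+1}(G/K))\to F(D,A)$ that sends the coordinate functions to the $x_{i,v}$. It is equivariant, since it is so on these generators. The coordinates $\Phi_{j,w}$ of $\Phi$, for $0\leq j\leq n$ and $w\in G/H$, are continuous functions that satisfy \eqref{eq_relations} and $g\cdot\Phi_{j,w}=\Phi_{j,gw}$. Therefore, the elements $\pi(\Phi_{j,w})$ witness $\drc(\alpha,H)\leq n$.
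\end{proof}

\section{Main Results}

\subsection{Cohomology of \texorpdfstring{$\Gb$}{the Profinite Completion}}

Let $P$ be a profinite group and $M$ a discrete $P$-module. An $m$-cochain is a continuous function $b:P^{m+1}\to M$ that is equivariant for the diagonal action. The groups $H^m(P,M)$ are the cohomology groups for the coboundary operator
\[
  (\delta b)(g_0,\ldots,g_{m+1}):=\sum_{j=0}^{m+1}(-1)^j\,b(g_0,\ldots,\widehat{g_j},\ldots,g_{m+1}).
\]
The \emph{strict cohomological dimension} $\scd(P)$ is the least $s$ such that $H^m(P,M)=0$ for all $m>s$ and all discrete $M$. These groups are torsion for $m\geq 1$, so this agrees with the prime-by-prime definition of \cite[\S I.3.2]{ser} and \cite{vai}. The following standard fact will put us in the range of Lemma \ref{lem_hurewicz}.

\begin{lemma}\label{lem_scd}
If $P$ is non-trivial, then $\scd(P)\geq 2$.
\end{lemma}
\begin{proof}
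Let $U<P$ be the preimage of a non-trivial cyclic subgroup of a finite quotient. With trivial discrete coefficients, $H^1$ is the group of continuous homomorphisms, so $H^1(U,\Q)=0$ and $H^1(U,\Q/\Z)\neq 0$. The long exact sequence of $0\to\Z\to\Q\to\Q/\Z\to 0$ gives $H^2(U,\Z)\neq 0$. By Shapiro's lemma \cite[\S I.2.5]{ser}, this group is isomorphic to $H^2(P,\Z[P/U])$.
\end{proof}

For a subgroup $H<G$ of finite index and an integer $n\geq 1$, write $Y:=E_{n+1}(G/H)$. Given a normal subgroup $K$ of $G$ of finite index with $K\subset H$, write $X_K:=E_{n+1}(G/K)$, and let $p:X_K\to Y$ be the simplicial $G$-map induced by $G/K\to G/H$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem_extension}
If $n\geq\scd(\Gb)$, then $K$ may be chosen so that $p_{\ast}:H_n(X_K)\to H_n(Y)$ extends to a $G$-equivariant homomorphism $b:C_n(X_K)\to H_n(Y)$.
\end{lemma}
\begin{proof}
The action of $G$ on $G/H$ factors through a finite quotient. Hence, $\Gb$ acts on $G/H$, and $M:=H_n(Y)\subset\Z[G/H]^{\otimes(n+1)}$ is a discrete $\Gb$-module. For $g\in\Gb$, write $\dot g:=g\cdot H\in G/H$, and set
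\[
  c(g_0,\ldots,g_{n+1}):=(\dot g_1-\dot g_0)\otimes(\dot g_2-\dot g_1)\otimes\cdots\otimes(\dot g_{n+1}-\dot g_n).
\]
Each $\partial_i$ kills a tensor product of differences, so $c$ takes values in $M$ by \eqref{eq_cycles}. It is continuous and equivariant. To see that it is a cocycle, fix $g_0,\ldots,g_{n+2}$. For $1\leq j\leq n+2$, let $t_j$ be the product $\bigotimes_{k=1}^{n+2}(\dot g_k-\dot g_{k-1})$ with its $j$th factor left out, and put $t_0=t_{n+3}=0$. Then $c(g_0,\ldots,\widehat{g_j},\ldots,g_{n+2})=t_j+t_{j+1}$ for $0\leq j\leq n+2$, and the alternating sum of these terms is zero.

Since $H^{n+1}(\Gb,M)=0$, we have $c=\delta b$ for an $n$-cochain $b:\Gb^{\,n+1}\to M$. Being locally constant on a compact space, $b$ factors through $(G/K)^{n+1}$ for some normal subgroup $K$ of finite index, which we may take inside $H$. Extending linearly, we view $b$ as a $G$-equivariant homomorphism $C_n(X_K)\to M$.

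Now evaluate $c=\delta b$ at $(e,g_0,\ldots,g_n)$, where $g_i\in G/K$:
\begin{equation}\label{eq_identity}
\begin{split}
  b(g_0,\ldots,g_n)={}&(\dot g_0-\dot e)\otimes(\dot g_1-\dot g_0)\otimes\cdots\otimes(\dot g_n-\dot g_{n-1})\\
  &+\sum_{i=0}^n(-1)^i\,b(e,g_0,\ldots,\widehat{g_i},\ldots,g_n).
\end{split}
\end{equation}
Multiply out the tensor product, numbering its factors from $0$ to $n$. One term is $\dot g_0\otimes\cdots\otimes\dot g_n=p_{\#}(g_0,\ldots,g_n)$. Any other term is independent of $g_i$, where $i$ is the last factor from which the second summand was taken. Thus \eqref{eq_identity} expresses $b-p_{\#}$ as a sum of functions $(G/K)^{n+1}\to C_n(Y)$, each of which is independent of some variable $g_i$. The linear extension of such a function factors through $\partial_i$, so it vanishes on $H_n(X_K)$ by \eqref{eq_cycles}. Hence, $b=p_{\ast}$ on $H_n(X_K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

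We can now construct the maps of \cite[Theorem 3.10]{vai} directly.

\begin{theorem}\label{thm_map}
Suppose $G\neq\{e\}$ is residually finite and $n\geq\scd(\Gb)$ is an integer. Then every subgroup $H<G$ of finite index contains a normal subgroup $K$ of $G$ of finite index for which there is a $G$-map
\[
  \Phi:E_{n+2}(G/K)\to E_{n+1}(G/H).
\]
\end{theorem}
\begin{proof}
Since $\Gb$ is non-trivial, $n\geq 2$ by Lemma \ref{lem_scd}. Take $K$ and $b$ from Lemma \ref{lem_extension}, and put $X:=X_K$. The finite group $\Gamma:=G/K$ acts on both $X$ and $Y$, and it permutes the $n$-simplices of $X$ freely.

We first subtract $b$ from $p$. Choose one $n$-simplex $\sigma$ from each orbit. Collapsing the boundary of a small $n$-ball in its interior gives the pinch map $\sigma\to\sigma\vee S^n$, which is the identity on $\partial\sigma$ and has degree one on each summand. Follow it by $p$ on $\sigma$ and, on $S^n$, by a map that represents $-b(\sigma)$ and agrees with $p$ at the wedge point. Such a map exists by Lemma \ref{lem_hurewicz}(1). Call the composite $f:\sigma\to Y$, and define $f$ on the translates of $\sigma$ by $f(gx):=gf(x)$.

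All these pieces agree with $p$ on the $(n-1)$-skeleton, so they form a cellular $\Gamma$-map $f:X\to Y$. By construction, $f_{\#}(\sigma)=p_{\#}(\sigma)-b(\sigma)$ for the chosen simplices, and equivariance gives
\[
  f_{\#}=p_{\#}-b \quad\text{on } C_n(X).
\]
Hence, $f$ induces zero on $H_n(X)$. By Lemma \ref{lem_hurewicz}(2), there is a homotopy $h_t:X\to Y$ from $h_0=f$ to a constant map $h_1$.

Finally, $E_{n+2}(\Gamma)$ is the join of $X$ with one more copy of $\Gamma$. In other words, it is the quotient of $X\times\Gamma\times[0,1]$ under the map $(x,g,t)\mapsto(1-t)x+tg$, which forgets $g$ when $t=0$ and $x$ when $t=1$. Define
\[
  \Phi\big((1-t)x+tg\big):=g\,h_t(g^{-1}x).
\]
At $t=0$ the right-hand side equals $f(x)$, which does not depend on $g$, and at $t=1$ it does not depend on $x$. So $\Phi$ is well-defined and continuous. Replacing $(x,g)$ by $(\gamma x,\gamma g)$ translates the right-hand side by $\gamma$, so $\Phi$ is a $G$-map.
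\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $d:=\drc(\alpha)$ satisfies $s<d<\infty$, and let $H<G$ have finite index. Theorem \ref{thm_map}, with $n=d-1$, provides a subgroup $K$ of finite index and a $G$-map $E_{d+1}(G/K)\to E_d(G/H)$. As $\drc(\alpha,K)\leq d$, Lemma \ref{lem_transfer} gives $\drc(\alpha,H)\leq d-1$. Taking the supremum over $H$ yields $d\leq d-1$, a contradiction.

The assertion about $\Z$ follows because $\scd(\overline{\Z})=2$ \cite[\S I.3.2, Example 1]{ser}.
\end{proof}

\end{document}
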